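\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RS}{\mathring{Ric}{}^{\Sigma}}

\begin{document}

\title{A note on the critical point equation and complete divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove Besse's conjecture on the critical point equation, in every dimension $n\geq 3$, for closed manifolds on which the complete divergence of the Cotton tensor does not change sign. When $n\neq 4$ the complete divergence of the Bach tensor may be used instead. Qing and Yuan proved this for $n=3$, while the known results in higher dimensions require a second curvature condition. For $n\geq4$ the theorem follows from a sharp integral inequality on each nodal domain of the potential. In dimension 3 a single integral over one component of the zero set suffices, for vacuum static spaces as well.
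\end{abstract}

\maketitle

\section{Introduction}

A static space-time $-f^2dt^2+g$ solves the vacuum Einstein equations with a cosmological constant exactly when
\begin{equation}\label{static}
\nabla^2 f-\Big(Ric-\frac{R}{n-1}g\Big)f=0 .
\end{equation}
A complete manifold $(M^n,g)$ with a solution $f\not\equiv0$ is called a vacuum static space. Its scalar curvature $R$ is constant. The problem of classifying the closed ones goes back to Fischer and Marsden \cite{FM}. Throughout, manifolds are connected, $n\geq3$, and closed means compact without boundary.

A closely related equation describes the critical points of the total scalar curvature among unit volume metrics of constant scalar curvature \cite{Besse}. After adding $1$ to the potential used in \cite{Besse}, it reads
\begin{equation}\label{cpe}
\nabla^2 f-\Big(Ric-\frac{R}{n-1}g\Big)f=\frac{R}{n(n-1)}g .
\end{equation}
A manifold of constant scalar curvature with a solution $f\not\equiv 0$ of this critical point equation is called CPE.

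\begin{conjecture}[\cite{Besse}]\label{conj}
Every closed CPE manifold is Einstein.
\end{conjecture}

By Obata's theorem, a closed Einstein CPE manifold with non-constant $f$ is a round sphere. The conjecture was proved for locally conformally flat metrics by Lafontaine \cite{Laf}, and for harmonic curvature by Yun, Chang and Hwang \cite{YCH}. Qing and Yuan \cite{QY} proved it for Bach flat metrics. They also introduced the complete divergence
$$
\mathcal C=\nabla_k\nabla_j\nabla_iC_{ijk}
$$
of the Cotton tensor $C$ into the problem. In dimension 3 they showed that $\mathcal C\geq0$ implies both Conjecture \ref{conj} and the classification of closed vacuum static spaces.

For $n\geq4$, $\mathcal C$ is a nonzero constant multiple of the complete divergence $\dv^4W$ of the Weyl tensor. Catino, Mastrolia and Monticelli \cite{CMM} classified shrinking Ricci solitons with $\dv^4W=0$, and Baltazar \cite{Bal} asked what this condition implies for CPE metrics. He proved the conjecture when $\dv^4W=0$ and, in addition, $W(\cdot,\cdot,\cdot,\nabla f)=0$. Hwang and Yun \cite{HY} proved it when $\dv^4W=0$ and, in addition, $\mathcal Z=0$. Here
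$$
\mathcal Z=\nabla_i(C_{ijk}R_{jk}),\qquad \dv^2B=\frac{n-4}{(n-2)^2}\,\mathcal Z,
$$
and $B$ is the Bach tensor. The conjecture is also known under the tensorial conditions $\dv^2W=0$ (Santos \cite{San}) and $C(\nabla f,\cdot,\cdot)=0$ (Baltazar, Carvalho and Viana \cite{BCV}). We show that one scalar condition is enough in every dimension.

\begin{thm}\label{main}
Suppose that $(M^n,g)$, $n\geq3$, is a closed CPE manifold. If $\mathcal C$ does not change sign, or if it vanishes on a nonempty open set, then $g$ is Einstein. For $n\neq4$ the same is true with $\dv^2B$ in place of $\mathcal C$.
\end{thm}

A divergence of one sign on a closed manifold is identically zero. The next two theorems weaken the hypothesis to a single integral inequality. We call a component of $\{f\neq0\}$ a \emph{nodal domain}, and a component of the hypersurface $\{f=0,\ \nabla f\neq0\}$ a \emph{horizon}. We write $\RS$ for the trace-free part of the intrinsic Ricci tensor of a horizon $\Sigma$.

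\begin{thm}\label{high}
Suppose that $(M^n,g)$, $n\geq4$, is a closed CPE manifold. Let $\Omega$ be a nodal domain and let $\sigma=\pm1$ be the sign of $f$ on $\Omega$. Then
\begin{equation}\label{sharp}
\sigma\int_\Omega\mathcal C=\sigma\int_\Omega\mathcal Z
=\frac{R}{12n}\sum_{\Sigma\subset\partial\Omega}\int_\Sigma\frac{|\RS|^2}{|\nabla f|}\ \geq\ 0,
\end{equation}
where the sum is over the horizons bounding $\Omega$. Equality holds if and only if $g$ is Einstein.
\end{thm}

\begin{thm}\label{three}
Suppose that $(M^3,g)$ is a closed vacuum static space or a closed CPE manifold, and let $\Sigma$ be a horizon. Then $\int_\Sigma\mathcal C\geq0$, with equality if and only if $g$ is locally conformally flat. In the case of equality a CPE manifold is a round sphere, and a vacuum static space is a quotient of $S^3$, of $\mathbb R\times S^2$, or of one of the periodic warped products $\mathbb R\times_\phi S^2$ of \cite{Kob}.
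\end{thm}

If there is no horizon then $g$ is Einstein (see Section 2), so Theorem \ref{three} contains both three-dimensional theorems of \cite{QY}. Some hypothesis is needed in the static case: the doubles of the recently constructed static regions with more than two horizons \cite{LR} are not on the list above.

We do not prove Conjecture \ref{conj} in full. The two theorems show that it is equivalent to the reverse of one integral inequality. We also do not know whether $\mathcal C=0$ forces $C=0$ on closed vacuum static spaces when $n\geq4$. It does not on complete ones with compact level sets, as we show in Proposition \ref{example}.

The proofs have two ingredients. The first is an exact formula for the Cotton tensor along a horizon, which gives the flux of $\dv^2C$ a definite sign when the right side of \eqref{cpe} is not zero. Its closest predecessor is \cite[Lemma 3]{BCV}, where $C(\nabla f,\cdot,\cdot)=0$ is shown to force the radial Weyl curvature to vanish on the horizon. There the hypothesis also provides an ordinary differential inequality that carries the vanishing away from the horizon. Our hypotheses provide none, and the second ingredient is a unique continuation argument for a degenerate elliptic system.

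The paper is organized as follows. In Section 2 we collect the basic identities and compute along a horizon. In Section 3 we prove the unique continuation result. In Section 4 we prove Theorem \ref{high}. In Section 5 we treat dimension 3 and complete the proof of Theorem \ref{main}.

\section{Preliminaries}

In this section we treat \eqref{static} and \eqref{cpe} together. Put $\rho=\frac R{n(n-1)}$ and $E=Ric-\frac Rng$. Both equations have the form
\begin{equation}\label{both}
\nabla^2f=fE+(\kappa-\rho f)g,
\end{equation}
with $\kappa=0$ for static spaces and $\kappa=\rho$ for CPE manifolds.

We use orthonormal frames, sum over repeated indices, and write $f_i=\nabla_if$. Our curvature conventions are
$$
(\nabla_i\nabla_j-\nabla_j\nabla_i)\omega_k=R_{ijkl}\omega_l,\qquad R_{jl}=R_{ijil}.
$$
Since $R$ is constant,
$$
\dv E=0,\qquad C_{ijk}=\nabla_iE_{jk}-\nabla_jE_{ik},\qquad \nabla_iR_{ijkl}=C_{klj}.
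$$
The tensor $C$ is trace-free, and $C=0$ means that the curvature is harmonic. Define
$$
Y_k=\nabla_j\nabla_iC_{ijk},\qquad Z_i=C_{ijk}E_{jk},
$$
so that $\mathcal C=\dv Y$ and $\mathcal Z=\dv Z$. The Bach tensor is given by $(n-2)B_{jk}=\nabla_iC_{ijk}+R_{il}W_{jikl}$, and $\dv B=\frac{n-4}{(n-2)^2}Z$ by \cite[Lemma 5.1]{CC}. Because $C$ is skew in its first two indices, the Ricci identity gives
\begin{equation}\label{Y}
Y_k=\tfrac12(\nabla_j\nabla_i-\nabla_i\nabla_j)C_{ijk}=\tfrac12R_{ijlk}C_{ijl}.
\end{equation}

The first identity below is standard and the second is due to Hwang and Yun \cite{HY}. The third is a tensorial version of a Bochner formula in \cite{Bal}.

\begin{prop}
Every solution of \eqref{both} satisfies
\begin{gather}
R_{ijkl}f_l=fC_{ijk}+f_i(E_{jk}-\rho g_{jk})-f_j(E_{ik}-\rho g_{ik}),\label{A}\\
\langle Y-Z,\nabla f\rangle=\tfrac12f|C|^2,\label{YZ}\\
f\Delta E_{jk}+f_i(\nabla_iE_{jk}+C_{ijk}+C_{ikj})+n\kappa E_{jk}=2fQ_{jk},\label{B}
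\end{gather}
where $Q_{jk}=R_{ijkl}E_{il}+R_{jl}E_{lk}$.
\end{prop}

\begin{proof}
Differentiating \eqref{both} and applying the Ricci identity gives \eqref{A}. Contracting \eqref{A} with $\frac12C_{ijk}$ and using \eqref{Y} gives \eqref{YZ}.

Now apply $\nabla_i$ to \eqref{A}, and put $\eta=\kappa-\rho f$, so that $\Delta f=n\eta$. The left side becomes
$$
-f_iC_{ikj}+fR_{ijkl}E_{il}-\eta R_{jk},
$$
and the right side becomes
$$
f\nabla_iC_{ijk}+f_i(C_{ijk}+\nabla_iE_{jk})+(n-1)\eta(E_{jk}-\rho g_{jk})-f(E_{jl}E_{lk}-\rho E_{jk}).
$$
Since $Ric=E+(n-1)\rho g$, it follows that
$$
f\nabla_iC_{ijk}+f_i(\nabla_iE_{jk}+C_{ijk}+C_{ikj})+n\kappa E_{jk}=fQ_{jk}.
$$
Finally $\nabla_iC_{ijk}=\Delta E_{jk}-\nabla_i\nabla_jE_{ik}=\Delta E_{jk}-Q_{jk}$, which proves \eqref{B}.
\end{proof}

Next we recall some standard facts, for closed $M$. Suppose that $f$ and $\nabla f$ both vanish at $p$. If $\kappa=0$, then $f$ solves a homogeneous linear ODE along each geodesic from $p$, so $f\equiv0$, which is excluded. If $\kappa\neq0$, then $\nabla^2f(p)=\kappa g$ and $p$ is an isolated zero. Hence the zero set consists of finitely many points and finitely many compact horizons. The closure of a nodal domain is a compact manifold whose boundary is a union of horizons.

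Since $\dv(E\nabla f)=f|E|^2$, we have $\int_Mf|E|^2=0$. Thus \emph{if $g$ is not Einstein, then $f$ changes sign and every nodal domain is bounded by at least one horizon}. On a closed CPE manifold with non-constant $f$ we have $\kappa=\rho>0$, because $\Delta(f-1)=-n\rho(f-1)$.

Where $f\neq0$, equation \eqref{both} and its trace form an analytic elliptic system for $(g,f)$ in harmonic coordinates. So $g$ is real analytic on each nodal domain \cite{DK,Mor}. We will not need analyticity at the horizons.

We will use the following two known results.

\begin{thm}[\cite{Laf,YCH}]\label{harm}
A closed CPE manifold with $C\equiv0$ is Einstein.
\end{thm}

\begin{thm}[\cite{Kob,Laf}]\label{KL}
A closed, locally conformally flat, three-dimensional vacuum static space with non-constant $f$ is a quotient of $S^3$, of $\mathbb R\times S^2$, or of a warped product $\mathbb R\times_\phi S^2$ with $\phi$ periodic.
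\end{thm}

Where $\nabla f\neq0$ we put $\nu=\nabla f/|\nabla f|$ and $\lambda=E(\nu,\nu)$. We use frames $\{e_1,\dots,e_{n-1},\nu\}$, with $\alpha,\beta$ running from $1$ to $n-1$, and the index $\nu$ denotes the normal direction. Derivatives are taken before components. The following computation is the key to the paper.

\begin{prop}\label{horizon}
Along a horizon $\Sigma$ we have
\begin{gather}
E_{\nu\alpha}=0,\qquad E_{\alpha\beta}+\frac{\lambda}{n-1}g_{\alpha\beta}=\frac12\RS_{\alpha\beta},\label{h1}\\
C_{\nu\alpha\beta}=-\frac{(n-1)\kappa}{6|\nabla f|}\,\RS_{\alpha\beta},\label{h2}\\
\langle Y,\nu\rangle=\langle Z,\nu\rangle=-\frac{(n-1)\kappa}{12|\nabla f|}\,|\RS|^2.\label{h3}
\end{gather}
\end{prop}

\begin{proof}
On $\Sigma$ we have $\nabla^2f=\kappa g$. Hence $|\nabla f|$ is constant on $\Sigma$, and $\nabla_\alpha\nu=\epsilon e_\alpha$ with $\epsilon=\kappa/|\nabla f|$. Setting $f=0$ in \eqref{A} gives $E_{\nu\alpha}=0$ and $R_{\alpha\nu\beta\nu}=\rho g_{\alpha\beta}-E_{\alpha\beta}$. By the Gauss equation,
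$$
Ric^\Sigma_{\alpha\beta}=R_{\alpha\beta}-R_{\alpha\nu\beta\nu}+(n-2)\epsilon^2g_{\alpha\beta}
=2E_{\alpha\beta}+(n-2)(\rho+\epsilon^2)g_{\alpha\beta}.
$$
Taking trace-free parts proves \eqref{h1}.

Differentiating $E(\nu,e_\beta)=0$ along $\Sigma$ gives $\nabla_\alpha E_{\nu\beta}=-\epsilon(E_{\alpha\beta}-\lambda g_{\alpha\beta})$. Therefore $C_{\nu\alpha\beta}$ is symmetric in $\alpha,\beta$, and
$$
\nabla_\nu E_{\alpha\beta}=C_{\nu\alpha\beta}-\epsilon(E_{\alpha\beta}-\lambda g_{\alpha\beta}).
$$
The tangential part of \eqref{B} at $f=0$ now reads
$$
3C_{\nu\alpha\beta}+\epsilon\big((n-1)E_{\alpha\beta}+\lambda g_{\alpha\beta}\big)=0,
$$
which is \eqref{h2}. Finally $\langle Z,\nu\rangle=C_{\nu\alpha\beta}E_{\alpha\beta}$, so \eqref{h3} follows from \eqref{h1}, \eqref{h2} and \eqref{YZ}.
\end{proof}

\section{Einstein horizons}

In this section we show that the Cotton tensor vanishes near an Einstein horizon. We need a unique continuation lemma of the kind proved by Mazzeo \cite{Maz} and applied to Einstein metrics by Biquard \cite{Biq}. For completeness we prove the version we use.

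\begin{lemma}\label{uc}
Let $\Sigma$ be closed and let $g=dr^2+\gamma_r$ be smooth on $[0,\delta_0]\times\Sigma$. Suppose that a smooth tensor field $T$ vanishes to infinite order at $r=0$ and satisfies
$$
|\Delta T|\leq cr^{-1}(|T|+|\nabla T|).
$$
Then $T=0$ near $r=0$.
\end{lemma}

\begin{proof}
Pair $T$ with finitely many smooth tensor fields that span every fibre. This gives a vector-valued function $w$ satisfying the same hypotheses, and it suffices to show that $w=0$ near $r=0$. Below, $c$ denotes various constants independent of the parameter $t$.

Put $r=e^s$, and let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Sigma,d\mu_{\gamma_0})$. Define symmetric operators $A=A(s)\geq0$ by
$$
(Av,v)=r^2\int_\Sigma|d^\Sigma v|^2_{\gamma_r}\,d\mu_{\gamma_0}.
$$
Since $\partial_s(r^2\gamma_r^{-1})=2r^2\gamma_r^{-1}+O(r^3)$, there is $\delta>0$ such that $A'\geq A$ for $r\leq\delta$. Also $r^2\Delta v=v_{ss}-Av+O(|v_s|+r|d^\Sigma v|)$. With $e(v)=\|v\|^2+\|v_s\|^2+(Av,v)$, the hypothesis gives
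\begin{equation}\label{ineq}
\|w_{ss}-Aw\|^2\leq c\,e(w).
\end{equation}

Let $v$ be smooth, supported in $\{r<\delta\}$, and vanishing to infinite order at $r=0$. For $t\geq1$ put $u=e^{-ts}v$ and $G=u_{ss}+t^2u-Au$. Then $e^{-ts}(v_{ss}-Av)=G+2tu_s$. Integration by parts gives $\int(G,u_s)\,ds=\frac12\int(A'u,u)\,ds$, so
$$
I:=\int e^{-2ts}\|v_{ss}-Av\|^2ds\geq\int\big(\|G\|^2+4t^2\|u_s\|^2+2t(Au,u)\big)ds .
$$
Moreover
$$
t^2\int\|u\|^2ds=\int\big((G,u)+\|u_s\|^2+(Au,u)\big)ds\leq\frac{t^2}2\int\|u\|^2ds+\frac{5I}{4t}.
$$
Since $e^{-ts}v_s=u_s+tu$, these two estimates yield
\begin{equation}\label{carl}
t\int e^{-2ts}e(v)\,ds\leq cI.
\end{equation}

Take $v=\zeta(r)w$, where $\zeta=1$ for $r\leq\delta/2$ and $\zeta=0$ near $r=\delta$ and beyond. By \eqref{ineq} and \eqref{carl},
$$
(t-c)\int_{r\leq\delta/2}r^{-2t}e(w)\,ds\leq c\,(\delta/2)^{-2t}.
$$
Letting $t\to\infty$ shows that $w=0$ for $r\leq\delta/2$.
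\end{proof}

We apply the lemma to the part of $E$ that is not rotationally symmetric about $\nu$. This tensor carries the same information as the augmented Cotton tensor of \cite{QY}, which is modelled on that of \cite{CC}.

\begin{prop}\label{local}
Let $\Sigma$ be a compact horizon of a solution of \eqref{both}. Suppose that either $n\geq4$ and $\RS=0$, or $n=3$ and $C=0$ along $\Sigma$. Then $C=0$ in a neighborhood of $\Sigma$.
\end{prop}

\begin{proof}
We work in a small tubular neighborhood of $\Sigma$, where $\nabla f\neq0$. Put
$$
P=g-\nu\otimes\nu,\qquad N=\nu\otimes\nu-\frac{P}{n-1},\qquad T=E-\lambda N .
$$
Then $T$ is trace-free and $T_{\nu\nu}=0$. Since $\RS=0$ automatically when $n=3$, \eqref{h1} shows that $T=0$ on $\Sigma$ in both cases.

We write $X_1\sim X_2$ if $X_1-X_2$ is a linear expression in $T$ with smooth coefficients. We write $X_1\approx X_2$ if it is such an expression in $T$ and $\nabla T$. Thus $X_1\sim X_2$ implies $\nabla X_1\approx\nabla X_2$. A tensor is called \emph{radial} if it is a combination of tensor products of $g$ and $\nu$, with smooth functions as coefficients.

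\smallskip
\emph{Step 1: an elliptic system for $T$.} By \eqref{both},
$$
\nabla\nu\sim\chi P,\qquad \nabla_\alpha|\nabla f|\sim0,\qquad\text{where }\chi=\frac1{|\nabla f|}\Big(\kappa-\rho f-\frac{f\lambda}{n-1}\Big).
$$
Consequently
\begin{align}
\nabla_iN_{jk}&\sim\frac{n\chi}{n-1}(P_{ij}\nu_k+P_{ik}\nu_j),\label{dN}\\
\nabla_iE_{jk}&\sim\nabla_iT_{jk}+\lambda_iN_{jk}+\frac{n\lambda\chi}{n-1}(P_{ij}\nu_k+P_{ik}\nu_j).\label{dE}
\end{align}
The tangential part of $\dv E=0$ therefore gives
\begin{equation}\label{dl}
\lambda_\alpha\sim(n-1)\nabla_iT_{i\alpha}.
\end{equation}
So $\lambda_\alpha\approx0$ and $\chi_\alpha\approx0$, and \eqref{dE} shows that $\nabla E\approx$ a radial tensor. A radial 3-tensor that is skew in its first two indices is a multiple of $\nu_ig_{jk}-\nu_jg_{ik}$, and it is determined by its trace. Since $C$ is trace-free, we obtain
\begin{equation}\label{C0}
C\approx0 .
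\end{equation}

By \eqref{A} it follows that $R_{ijkl}\nu_l\approx$ a radial tensor. The same is then true of $Q$, because $Ric\sim$ a radial tensor and
$$
R_{ijkl}E_{il}\sim\frac{\lambda}{n-1}\big(nR_{ijkl}\nu_i\nu_l+R_{jk}\big).
$$
It is also true of $\Delta(\lambda N)=(\Delta\lambda)N+2\lambda_i\nabla_iN+\lambda\Delta N$. Indeed, \eqref{dN} and $\lambda_\alpha\approx0$ give $\lambda_i\nabla_iN\approx0$. The divergence of \eqref{dN}, together with $\chi_\alpha\approx0$, gives $\Delta N\approx$ a radial tensor.

Let $\Pi$ be the orthogonal projection of symmetric 2-tensors onto the complement of the span of $g$ and $\nu\otimes\nu$. It annihilates radial tensors. Since $\Pi T=T$, we have $\Pi\Delta T\approx\Delta T$. Applying $\Pi$ to \eqref{B}, we find
\begin{equation}\label{sys}
f\Delta T+|\nabla f|\,\Pi V+n\kappa T=fL,\qquad L\approx0,
\end{equation}
where
$$
V_{jk}=\nu_i(3\nabla_iE_{jk}-\nabla_jE_{ik}-\nabla_kE_{ij}).
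$$
As $\Pi V\approx0$, this implies
\begin{equation}\label{est}
|\Delta T|\leq c|f|^{-1}(|T|+|\nabla T|).
\end{equation}

\smallskip
\emph{Step 2: $T$ vanishes to infinite order on $\Sigma$.} Suppose that $T=f^mS$ with $m\geq1$ and $S$ smooth. We show that $S=0$ on $\Sigma$. Note that $S_{\nu\nu}=0$ and $S_{\alpha\alpha}=0$, and that
\begin{align*}
\nabla_iT&=mf^{m-1}|\nabla f|\,\nu_iS+O(|f|^m),\\
f\Delta T&=m(m-1)f^{m-1}|\nabla f|^2S+O(|f|^m).
\end{align*}
By \eqref{dE}, $V_{\alpha\beta}\sim3\nabla_\nu T_{\alpha\beta}-\nabla_\alpha T_{\nu\beta}-\nabla_\beta T_{\nu\alpha}$ up to a multiple of $g_{\alpha\beta}$. Hence
$$
(\Pi V)_{\alpha\beta}=3mf^{m-1}|\nabla f|S_{\alpha\beta}+O(|f|^m).
$$
The terms of order $f^{m-1}$ in \eqref{sys} give $m(m+2)S_{\alpha\beta}=0$ on $\Sigma$.

For the mixed components we use \eqref{A} with $(i,j,k)=(\nu,\alpha,\nu)$, which says that
$$
fC_{\nu\alpha\nu}+|\nabla f|T_{\nu\alpha}=0.
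$$
By \eqref{dE}, $C_{\nu\alpha\nu}\sim\nabla_\nu T_{\alpha\nu}-\nabla_\alpha T_{\nu\nu}-\lambda_\alpha$. With \eqref{dl} this becomes
\begin{equation}\label{mixed}
C_{\nu\alpha\nu}=-(n-2)mf^{m-1}|\nabla f|S_{\nu\alpha}+O(|f|^m).
\end{equation}
Thus $\big(1-(n-2)m\big)S_{\nu\alpha}=0$ on $\Sigma$. The coefficient vanishes only when $n=3$ and $m=1$. In that case \eqref{mixed} and the hypothesis $C|_\Sigma=0$ give $S_{\nu\alpha}=0$ directly. So $S=0$ on $\Sigma$, and the claim follows by induction on $m$.

\smallskip
\emph{Step 3: conclusion.} Near $\Sigma$ the function $|f|$ is comparable to the distance from $\Sigma$. By \eqref{est} and Step 2, Lemma \ref{uc} applies on each side of $\Sigma$. Hence $T=0$ near $\Sigma$, and $C=0$ there by \eqref{C0}.
\end{proof}

\begin{cor}\label{global}
Suppose that $M$ is closed, and that $\kappa\neq0$ or $n=3$. If one horizon satisfies the hypothesis of Proposition \ref{local}, then $C\equiv0$ on $M$.
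\end{cor}

\begin{proof}
By Proposition \ref{local} and analyticity, $C=0$ on the two nodal domains adjacent to that horizon.

Now suppose that $C=0$ on a nodal domain $\Omega$, and let $\Sigma'$ be any horizon in $\partial\Omega$. Then $C=0$ along $\Sigma'$. If $n\geq4$, then $\kappa\neq0$, and \eqref{h2} shows that $\Sigma'$ is Einstein. So in all cases Proposition \ref{local} applies to $\Sigma'$, and $C=0$ on the nodal domain on its other side.

The complement of the isolated zeros of $f$ is connected, so every nodal domain is reached in this way. The nodal domains are dense in $M$, and the corollary follows.
\end{proof}

\section{In higher dimensions}

In this section we assume that $n\geq4$.

\begin{proof}[Proof of Theorem \ref{high}]
If $f$ is constant, then $E=0$ and there is nothing to prove. Otherwise $\kappa=\frac{R}{n(n-1)}>0$. The outward normal of $\Omega$ along a horizon is $-\sigma\nu$. So \eqref{sharp} follows from \eqref{h3} and the divergence theorem applied to $Y$ and to $Z$.

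If $g$ is Einstein, then $C=0$ and equality holds. Conversely, suppose that equality holds and $g$ is not Einstein. Then $\partial\Omega$ contains a horizon $\Sigma$, and $\RS=0$ by \eqref{sharp}. Corollary \ref{global} gives $C\equiv0$, which contradicts Theorem \ref{harm}.
\end{proof}

\begin{remark}
The condition $C(\nabla f,\cdot,\cdot)=0$ of \cite{BCV} implies $\langle Z,\nabla f\rangle=0$, and hence $\int_\Omega\mathcal Z=0$. The conditions of \cite{Bal,HY,San} quoted in the introduction imply $\mathcal C=0$. So each of them is a special case of equality in \eqref{sharp}.
\end{remark}

For vacuum static spaces the flux \eqref{h3} vanishes and gives no information. Hwang and Yun \cite{HY} proved that a complete vacuum static space with compact level sets and $\mathcal C=\mathcal Z=0$ has harmonic curvature. In contrast with the CPE case, the hypothesis on $\mathcal Z$ cannot be removed from their theorem.

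\begin{prop}\label{example}
For every $n\geq4$ there is a complete vacuum static space $(M^n,g,f)$ such that $f$ is proper, $\mathcal C\equiv0$ and $C\not\equiv0$.
\end{prop}

\begin{proof}
Let $(F^{n-2},h)$ be closed with $Ric_h=-(n-1)h$, for example a rescaled hyperbolic manifold. On $\mathbb R^2\times F$ put
$$
g=ds^2+\cosh^2\!s\,(dx^2+h),\qquad f=\cosh s\,\cosh(\sqrt{n-1}\,x).
$$
Then $g$ is complete and $f$ is proper. The warped product formulas give
$$
\rho=-1,\qquad E=(n-2)dx^2-h,\qquad\nabla^2f=f(E+g),
$$
so \eqref{both} holds with $\kappa=0$. Since $E$ is independent of $s$ and parallel for $dx^2+h$, we have
$$
C_{ijk}=-\tanh s\,(s_iE_{jk}-s_jE_{ik})\not\equiv0 .
$$
Moreover $s_iR_{ijlk}=s_kg_{jl}-s_lg_{jk}$. As $E$ is trace-free and $E(\nabla s,\cdot)=0$, formula \eqref{Y} gives $Y=0$. Hence $\mathcal C=0$.
\end{proof}

\section{In dimension 3}

In this section we replace the flux \eqref{h3}, which vanishes when $n=3$, by its normal derivative. Since $W=0$, the curvature decomposition turns \eqref{Y} into $Y=-Z$. Hence $\dv^2B=-\mathcal Z=\mathcal C$, and \eqref{YZ} becomes
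\begin{equation}\label{Y3}
\langle Y,\nabla f\rangle=\tfrac14f|C|^2 .
\end{equation}
This is the pointwise form of the integral identity of \cite{QY}.

\begin{prop}\label{int3}
If $n=3$ and $\Sigma$ is a compact horizon, then
$$
\int_\Sigma\mathcal C=\frac14\int_\Sigma|C|^2 .
$$
\end{prop}

\begin{proof}
By \eqref{Y3}, $Y$ is tangent to $\Sigma$. Differentiate \eqref{Y3} in the direction $\nu$ and use $\nabla^2f=\kappa g$ on $\Sigma$. This gives $\langle\nabla_\nu Y,\nu\rangle=\frac14|C|^2$ there. Therefore $\mathcal C=\dv_\Sigma Y+\frac14|C|^2$ on $\Sigma$, and we integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The inequality follows from Proposition \ref{int3}. If equality holds, then $C=0$ along $\Sigma$, so $C\equiv0$ by Corollary \ref{global}. Thus $g$ is locally conformally flat. The converse is clear. Since $f$ is not constant, the last statement follows from Theorem \ref{harm} with Obata's theorem, and from Theorem \ref{KL}.
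\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $g$ is not Einstein. Then $f$ changes sign, and every nodal domain is bounded by a horizon.

If $n\geq4$, Theorem \ref{high} shows that $\mathcal C$ and $\mathcal Z$ have nonzero integral over every nodal domain. If $n=3$, Theorem \ref{three} shows that $\mathcal C=-\mathcal Z$ has positive integral over every horizon. In either case neither function vanishes identically on any nodal domain. By analyticity, neither vanishes on a nonempty open set. Both have integral zero over $M$, so both change sign. For $n\neq4$, $\dv^2B$ is a nonzero multiple of $\mathcal Z$, and the proof is complete.
\end{proof}

\end{document}
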